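\documentclass[reqno, 12pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[Scalar-flat graphs and the Penrose inequality]{Scalar-flat graphs and the equality case of the Penrose inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

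\begin{abstract}
We prove that an asymptotically flat graph in $\R^{n+1}$, $n\ge3$, with zero scalar curvature and a minimal boundary is half of a Schwarzschild hypersurface. Huang and Wu reached this conclusion assuming equality in the Penrose inequality, together with conditions on the boundary and at infinity. We also prove the Penrose inequality for graphs, and its equality case, with no hypothesis on the shape of the boundary or on the behavior at infinity. Along the way we establish the expansion of scalar-flat ends conjectured by Huang and Wu. Finally, we show that hyperplanes and Schwarzschild hypersurfaces are the only connected, properly embedded, scalar-flat hypersurfaces with finitely many asymptotically flat ends. Ellipticity is never assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality bounds the mass of an asymptotically flat manifold with non-negative scalar curvature from below by the area of its horizon, and equality characterizes the Schwarzschild metric. It is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray} in dimension three, and to Bray--Lee \cite{BL} in dimensions less than eight. Bi and Zhu \cite{BZ} have recently proved it, with the equality case, in all dimensions.

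This article concerns graphs in $\R^{n+1}$, $n\ge3$, over the exterior of a bounded open set $\Omega=\bigcup_k\Omega_k$. The graph has a \emph{minimal boundary} if it is vertical, and of constant height, along each component $\Sigma_k=\p\Omega_k$. Precise definitions are in Section~\ref{se:prelim}. We write $\omega$ for the volume of the unit $(n-1)$-sphere and $m$ for the mass. In the following theorem the inequality is Lam's, and the equality case is the main result of Huang and Wu.

\begin{THM}[\cite{Lam, HW2}]\label{th:known}
Let $f$ be asymptotically flat in the sense of \cite[Definition 2.1]{HW2}, with a minimal boundary and non-negative scalar curvature. Assume that $\p\Omega$ has positive mean curvature, and that it is outer-minimizing or has star-shaped components. Then $m\ge\frac12(|\p\Omega|/\omega)^{\frac{n-2}{n-1}}$.

Assume further that the graph is $C^{n+1}$ up to the boundary and, if $n=3$ or $4$, that the oscillation of $f$ on large spheres is bounded. Then equality holds only for half of a Schwarzschild hypersurface.
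\end{THM}

We first show that the hypotheses on $\Omega$ and at infinity can all be dropped, and that the regularity need not depend on $n$.

\begin{THM}\label{th:Penrose}
Let $f$ have a minimal boundary, and let its graph be $C^{2,1}$ with non-negative scalar curvature. Then each $\Sigma_k$ is mean convex and outer-minimizing, the mass exists in $(0,\infty]$, and
\begin{equation}\label{eq:Penrose}
 m\ \ge\ \sum_k\frac12\Big(\frac{|\Sigma_k|}{\omega}\Big)^{\frac{n-2}{n-1}}\ \ge\ \frac12\Big(\frac{|\p\Omega|}{\omega}\Big)^{\frac{n-2}{n-1}}.
\end{equation}
The first inequality is an equality if and only if the graph is half of a Schwarzschild hypersurface.
\end{THM}

For smooth graphs with the usual decay and an outermost boundary, the bound by $|\p\Omega|$ and the intrinsic form of its equality case are contained in \cite{BZ}. For $n=3$, Li and Li \cite{LL} recently extended Lam's inequality to horizons of any genus, using their Minkowski inequality for mean convex surfaces.

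Equality in \eqref{eq:Penrose} forces the scalar curvature to vanish and the boundary to be round. Our main theorem says that the first of these conditions already suffices. Here and below, $f$ is called \emph{asymptotically flat} if $|Df|=O(|x|^{-\delta})$ for some $\delta>0$. This is weaker than the definition in \cite{HW2}.

\begin{THM}\label{th:main}
Let $f$ be asymptotically flat with a minimal boundary, and let its graph be $C^{2,1}$ with zero scalar curvature. Then the graph is half of a Schwarzschild hypersurface.
\end{THM}

The boundary components may have any topology and may lie at different heights. The theorem has no intrinsic analogue, since scalar-flat asymptotically flat manifolds with minimal boundary are abundant.

The proof needs precise information at infinity. Huang and Wu conjectured \cite[Remark 1.1]{HW2} that a scalar-flat asymptotically flat end has the form $C_0\sqrt{|x|}+C_1+o(1)$ if $n=3$, and $C_0\ln|x|+C_1+o(1)$ if $n=4$. We prove a stronger expansion in every dimension. Let $h_m$ be the Schwarzschild profile \eqref{eq:hm}, and let $\beta$ be the positive root of
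\[
 \beta^2-\frac{n-4}{2}\,\beta=\frac{n(n-2)}{n-1}.
\]
Then $\frac n2-1<\beta<\frac n2$. For instance, $\beta=1$ if $n=3$.

\begin{THM}\label{th:ends}
Let $f$ be an asymptotically flat $C^{2,1}$ function on $\{|x|\ge r_0\}$ whose graph has zero scalar curvature. Then either $f$ is constant, or its mass $m$ is positive and
\begin{equation}\label{eq:expansion}
 f(x)=c\pm h_m(|x-x_0|)+O(|x|^{-\beta})
\end{equation}
for some $c\in\R$ and $x_0\in\R^n$. In the second case $f$ is smooth near infinity, and \eqref{eq:expansion} may be differentiated any number of times. In particular, for a constant $C_1$,
\[
 f(x)=\begin{cases}\pm\sqrt{8m|x|}+C_1+O(|x|^{-1/2})&\text{if } n=3,\\ \pm\sqrt{2m}\,\ln|x|+C_1+O(|x|^{-1})&\text{if } n=4.\end{cases}
\]
\end{THM}

The same methods classify complete hypersurfaces.

\begin{THM}\label{th:complete}
Let $M\subset\R^{n+1}$ be a connected, properly embedded $C^{2,1}$ hypersurface without boundary and with zero scalar curvature. Suppose that, outside a compact set, $M$ is a finite union of asymptotically flat graphs over exterior regions of hyperplanes. Then $M$ is a hyperplane or a Schwarzschild hypersurface.
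\end{THM}

The model for Theorem~\ref{th:complete} is Schoen's characterization of the catenoid \cite{Schoen}. Hounie and Leite \cite{HL} proved the scalar-flat version assuming two ends, strict ellipticity everywhere, and an expansion at infinity stronger than \eqref{eq:expansion}. De Lima and Gir\~ao \cite{dLG} applied their result to strictly elliptic hypersurfaces whose boundary lies in one hyperplane. For the related Hessian equation on exterior domains, with prescribed leading behavior at infinity, see \cite{MZ, Xiao}.

\begin{remark}\label{re:C2}
If the other hypotheses of Theorem~\ref{th:known} are kept, its equality case holds for $C^2$ graphs, with no bound on the oscillation. This follows from \cite[Corollary 5.3]{HW2} and Proposition~\ref{pr:round} below. Theorem~\ref{th:ends} also holds for $C^2$ graphs whose mean curvature does not change sign. We do not know whether $C^2$ suffices in general. Nor do we know whether $Df\to0$, without a rate, suffices in Theorems~\ref{th:main}--\ref{th:complete}.
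\end{remark}

There are three difficulties. First, the mean curvature could change sign. We work on one component of $\{H\ne0\}$ at a time. Replacing the rest of a graph by affine pieces is an idea of Huang and Wu \cite{HW1}, and cutting off the Newton tensor of a $C^{2,1}$ hypersurface appears in recent work of Ghomi \cite{Ghomi}. Second, the growth of an end is not known in advance. We determine it by a blow-down argument, in the spirit of the study of fundamental solutions in \cite{Labutin, ASS}. Third, the equation degenerates where the shape operator has rank at most one, so Alexandrov reflection cannot rely on the strong maximum principle or the Hopf lemma. Section~\ref{se:reflection} gives a reflection principle that needs neither. Its last step is a geometric form of the narrow domain argument of \cite{BN}.

\section{Definitions, notation, and preliminary results}\label{se:prelim}

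Points of $\R^{n+1}$ are written $p=(x,t)$, and $r=|x|$. The symbols $B_r$ and $S_r$ denote balls and spheres in $\R^n$.

\begin{defi}
Let $\Omega\subset\R^n$ be a non-empty bounded open set with $C^2$ boundary and connected exterior. A function $f\in C^2(\R^n\setminus\overline\Omega)\cap C^0(\R^n\setminus\Omega)$ has a minimal boundary if it equals a constant $c_k$ on each component $\Sigma_k$ of $\p\Omega$, if $|Df|\to\infty$ at $\p\Omega$, and if its graph is $C^2$ up to the boundary.
\end{defi}

Regularity of a graph is always meant up to the boundary, and we identify $\Sigma_k$ with $\Sigma_k\times\{c_k\}$. We call $\Sigma_k$ \emph{outer-minimizing} if no bounded set containing $\Omega_k$ has smaller perimeter.

\begin{defi}[\cite{Lam}]
The mass of the graph of $f$ is
\begin{equation}\label{eq:mass}
 m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}\frac{\Delta f\,Df-D^2f\,Df}{1+|Df|^2}\cdot\frac{x}{r}.
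\end{equation}
\end{defi}

A \emph{Schwarzschild hypersurface} is a hypersurface congruent to $\{|t|=h_m(r)\}$, where $m>0$ and
\begin{equation}\label{eq:hm}
 h_m(r)=\int_{(2m)^{1/(n-2)}}^r\Big(\frac{2m}{s^{n-2}-2m}\Big)^{1/2}ds .
\end{equation}
It is analytic and scalar-flat, and none of its principal curvatures vanishes. The part $\{t\ge0\}$ is its \emph{half}.

\begin{notation}
For a hypersurface $M$ with unit normal $\nu$, let $A=-d\nu$ and $H=\tr A$. The scalar curvature is $R=H^2-|A|^2$, and the Newton tensor is $T=HI-A$. On a graph $\nu$ points upward unless stated otherwise, and $A$ is conjugate to
\[
 (1+|Df|^2)^{-1/2}\,G(Df)\,D^2f\,G(Df),\qquad G(\xi)=(I+\xi\otimes\xi)^{-1/2}.
\]
We put $\zeta=\langle\nu,\p_t\rangle$. The horizontal projection of $\R^{n+1}$ is denoted by $\Pi$, and $S\cdot S'=\tr(SS')$.
\end{notation}

The Codazzi equation gives $\dv T=0$. For a function $\psi$ on $\R^{n+1}$,
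\begin{equation}\label{eq:hess}
 \nabla^2\psi=D^2\psi|_{TM}+(\p_\nu\psi)A .
\end{equation}
In particular $\nabla^2t=\zeta A$ and $\dv(T\nabla t)=\zeta R$. Also $\nabla\zeta=-A\nabla t$. The integral in \eqref{eq:mass} is the flux of $T\nabla t$ through $M\cap\{|x|=r\}$.

Let $\C=\{S:\tr S>|S|\}$, an open convex cone of symmetric $n\times n$ matrices, and let $T(S)=(\tr S)I-S$. The following facts are immediate.
\begin{enumerate}[\upshape (C1)]
\item $\overline\C+\C\subset\C$. Non-negative matrices lie in $\overline\C$, and those of rank at least two lie in $\C$. In particular the restriction of $\Pi$ to any hyperplane lies in $\C$.
\item If $S\in\overline\C$, then $0\le T(S)\le2(\tr S)I$, and $T(S)>0$ if $S$ has rank at least two. Moreover $T(S)\cdot S'\ge0$ for $S'\in\overline\C$, with strict inequality if $S\neq0$ and $S'\in\C$.
\end{enumerate}
We call a $C^2$ hypersurface \emph{admissible} if $A\in\p\C$, that is, if $R=0$ and $H\ge0$. By (C2), the equation $R=0$ is elliptic near any point where $A$ has rank at least two. A scalar-flat $C^2$ hypersurface is therefore analytic near such a point (\cite[Lemma 17.16]{GT}, \cite{Morrey}).

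Suppose that $f$ has a minimal boundary. Let $\nn$ be the outward normal of $\Omega$, and let $H_{\Sigma_k}$ be the mean curvature of $\Sigma_k$, positive for spheres. Along $\Sigma_k$ we have $\nu=-\epsilon_k\nn$, where $\epsilon_k=1$ if $f$ increases away from $\Sigma_k$ and $\epsilon_k=-1$ if it decreases. Since $\zeta=0$ on $\Sigma_k$, the vector $\p_t$ is a principal direction there, and
\begin{equation}\label{eq:bdry}
 T(\p_t,\p_t)=\epsilon_kH_{\Sigma_k}.
\end{equation}
Each $\Sigma_k$ has a point of strict convexity. At that point $A\ne0$, and (C2) and \eqref{eq:bdry} show that
\begin{equation}\label{eq:sign}
 R\ge0\ \text{ and }\ H\ge0\ \text{ on }\Sigma_k\quad\Longrightarrow\quad \epsilon_k=1\ \text{ and }\ H_{\Sigma_k}\ge0 .
\end{equation}
Near $\Sigma_k$, the union of the graph and its mirror image in $\{t=c_k\}$ is a $C^2$ hypersurface, which we call the \emph{double}. Finally, the divergence theorem and \eqref{eq:bdry} give Lam's formula
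\begin{equation}\label{eq:Lam}
 2(n-1)\omega\,m=\int_{\R^n\setminus\Omega}R\,dx+\sum_k\int_{\Sigma_k}H_{\Sigma_k}.
\end{equation}
If $R\ge0$, the flux is monotone in $r$, so $m$ exists, though it may be infinite.

\begin{lemma}\label{le:continuation}
Let $M$ be a connected, properly embedded, scalar-flat $C^2$ hypersurface that shares an open piece with a Schwarzschild hypersurface $\mathcal S$ with vertical axis. If $\p M=\emptyset$, then $M=\mathcal S$. If $M$ is a graph with a minimal boundary, then $M$ is half of $\mathcal S$.
\end{lemma}
\begin{proof}
Consider the open set of interior points near which $M$ coincides with $\mathcal S$. At an interior limit point of this set, $A$ has rank $n$ by continuity. So $M$ is analytic nearby, and coincides with $\mathcal S$ there. Hence the interior of $M$ is an open subset of $\mathcal S$. Since $M$ is closed, and $\mathcal S$ is vertical only along its neck, both statements follow.
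\end{proof}

\begin{lemma}[cf.\ \cite{Ghomi}]\label{le:cutoff}
Let $M$ be $C^{2,1}$ with $R\ge0$, and let $U$ be a connected component of $\{H\ne0\}$. Then the form $\one_U\,d\nu$ is closed and the tensor $\one_UT$ is divergence free.

Suppose in addition that $R=0$, and that $M$ is properly embedded without boundary, or is a graph with a minimal boundary, or is a graph over $\{r\ge r_0\}$. Then $U$ is unbounded.
\end{lemma}
\begin{proof}
Since $|A|\le|H|$, the tensor $A$ vanishes on $\overline U\setminus U$. Thus $\one_UA$ is locally Lipschitz, with derivative $\one_U\nabla A$ almost everywhere. This proves the first assertion.

Suppose that $R=0$ and that $U$ is bounded. We may assume that $H>0$ on $U$. Take $\psi=r^2$ in the first two cases and $\psi=(r-r_0)^3$ in the third. The flux of $T\nabla\psi$ through $\p M$ vanishes pointwise. In the second case this is because $\p_t$ is principal and $\nabla\psi$ is horizontal there. By \eqref{eq:hess}, $\int_UT\cdot D^2\psi|_{TM}=0$. But the integrand is positive at interior points, by (C1) and (C2).
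\end{proof}

\section{Proof of Theorem~\ref{th:Penrose}}

On a mean convex graph, the vector field $Df/\sqrt{1+|Df|^2}$ calibrates the boundary. We construct a substitute for this field that does not require mean convexity.

\begin{prop}\label{pr:outer}
Under the hypotheses of Theorem~\ref{th:Penrose}, each $\Sigma_k$ is mean convex and outer-minimizing. If $H_{\Sigma_k}(y)>0$, both properties persist under diffeomorphisms of $\R^n$ that are supported in a small ball about $y$ and are $C^2$-close to the identity.
\end{prop}
\begin{proof}
Let $M$ be the graph and let $U$ be a component of $\{H\ne0\}$. Since $M$ is homeomorphic to $\R^n\setminus\Omega$, the Mayer--Vietoris sequence shows that $H^1(M;\R)\to H^1(\p M;\R)$ is injective. So a closed $1$-form on $M$ is exact as soon as its pull-back to $\p M$ is exact.

The closed form $\one_U\,d\zeta$ pulls back to zero on $\p M$. It therefore has a primitive $\zeta_U$, which we normalize to equal $\zeta$ on $\overline U$. This primitive is constant on each $\Sigma_l$ and on each component $V$ of $M\setminus\overline U$. The interior of $M$ is connected, so $\overline V$ meets $\overline U$ at an interior point, where $\zeta>0$. Hence $\zeta_U>0$ on $M\setminus\overline U$. If $\Sigma_l$ meets $\overline U$, then $\zeta_U=0$ on $\Sigma_l$. We conclude that, for every $l$,
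\[
 \text{either}\quad\Sigma_l\subset\overline U\qquad\text{or}\qquad\Sigma_l\cap\overline U=\emptyset .
\]
Along $\Sigma_l$, the form $\one_U\,d\nu$ equals $d\nu$ in the first case and $0$ in the second. So it has a primitive $\nu_U$ on $M$, with $\nu_U=\nu$ on $\overline U$. Being locally constant off $\overline U$, this primitive takes its values in $\nu(\overline U)$, and so $|\nu_U|=1$.

Now fix $k$, and choose $U$ to contain a point of strict convexity of $\Sigma_k$. After replacing $f$ by $-f$ if necessary, we have $H>0$ on $U$. By \eqref{eq:sign}, every $\Sigma_l\subset\overline U$ is mean convex and has $\epsilon_l=1$. This applies in particular to $\Sigma_k$. Regard $X=-\Pi\nu_U$ as a vector field on $\R^n\setminus\Omega$. Then
\[
 |X|\le1,\qquad \dv X=\one_UH\ge0,\qquad X=\nn\ \text{ on each }\Sigma_l\subset\overline U,
\]
and $X$ is constant near each of the other $\Sigma_l$. For $l\ne k$, extend $X$ into $\Omega_l$ by zero if $\Sigma_l\subset\overline U$, and by that constant otherwise. The extension has non-negative distributional divergence outside $\overline\Omega_k$. By the divergence theorem, every bounded set containing $\Omega_k$ has perimeter at least $\int_{\Sigma_k}X\cdot\nn=|\Sigma_k|$.

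If $H_{\Sigma_k}(y)>0$, choose a closed ball about $y$ over which $M$ lies in $U$ and in which $H_{\Sigma_k}>0$. Let $\Psi$ be a diffeomorphism supported in this ball and $C^2$-close to the identity. The graph of $f\circ\Psi^{-1}$ has a minimal boundary, and it has positive mean curvature over the ball. In the ball, replace $X$ by the corresponding field of this graph. The same argument then applies to $\Psi(\Sigma_k)$.
\end{proof}

\begin{prop}\label{pr:round}
Let $f$ have a minimal boundary and a scalar-flat $C^2$ graph. If some $\Sigma_k$ is a round sphere, then the graph is half of a Schwarzschild hypersurface.
\end{prop}
\begin{proof}
Along $\Sigma_k$ the shape operator has rank at least $n-1\ge2$. So the double is analytic near $\Sigma_k$. Let $\mathcal S$ be the Schwarzschild hypersurface with neck $\Sigma_k$. Near $\Sigma_k$, write the double and $\mathcal S$ as normal graphs over the cylinder $\Sigma_k\times\R$. We obtain two analytic solutions of one elliptic equation, with the same Cauchy data on $\{t=c_k\}$. By the uniqueness part of the Cauchy--Kovalevskaya theorem, they agree near $\Sigma_k$. Now apply Lemma~\ref{le:continuation}.
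\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Penrose}]
We use the extended Minkowski inequality \cite[Theorem 1.1]{AFM}: every bounded smooth open set $E\subset\R^n$ satisfies
\[
 \int_{\p E}|H_{\p E}|\ge(n-1)\,\omega\,\big(|\p E^*|/\omega\big)^{\frac{n-2}{n-1}},
\]
where $E^*\supset E$ is the strictly outward minimizing hull. Let $\Sigma$ be a mean convex, outer-minimizing $C^2$ boundary. Approximating $\Sigma$ in $C^2$ by smooth boundaries that enclose it, we get
\begin{equation}\label{eq:Mink}
 \int_\Sigma H_\Sigma\ge(n-1)\,\omega\,\big(|\Sigma|/\omega\big)^{\frac{n-2}{n-1}}
\end{equation}
(see also \cite{FS}). The first inequality in \eqref{eq:Penrose} follows from \eqref{eq:Lam}, \eqref{eq:Mink} and Proposition~\ref{pr:outer}. The second follows from the subadditivity of $s^{(n-2)/(n-1)}$.

Suppose that the first inequality is an equality. Then $R=0$, and $\Sigma=\Sigma_k$ gives equality in \eqref{eq:Mink}. We use a variational argument as in \cite{GL}. By Proposition~\ref{pr:outer}, \eqref{eq:Mink} remains valid under small variations supported near a point where $H_\Sigma>0$. For a normal speed $\varphi$, the first variations of $|\Sigma|$ and $\int H_\Sigma$ are $\int H_\Sigma\varphi$ and $\int R_\Sigma\varphi$. Let $\bar H>0$ be the average of $H_\Sigma$. On $\{H_\Sigma>0\}$ we find
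\[
 \frac{n-2}{n-1}\,\bar H\,H_\Sigma=R_\Sigma\le\frac{n-2}{n-1}\,H_\Sigma^2 .
\]
So $H_\Sigma\ge\bar H$ on this set, which is therefore closed as well as open. Thus $H_\Sigma\equiv\bar H$, equality holds above, and $\Sigma$ is umbilic. Hence $\Sigma$ is a round sphere, and Proposition~\ref{pr:round} applies. Conversely, half of a Schwarzschild hypersurface gives equality, by \eqref{eq:Lam}.
\end{proof}

\section{Proof of Theorem~\ref{th:ends}}

We begin with a gradient estimate. It uses Bernstein's method, as in \cite{Korevaar, Trudinger}.

\begin{lemma}\label{le:gradient}
If $f$ has an admissible graph over $\overline{B_\rho(y)}$, then
\[
 \arctan|Df(y)|\le C(n)\,\rho^{-1}\osc_{B_\rho(y)}f .
\]
\end{lemma}
\begin{proof}
Let $\theta=\arctan|Df|$, so that $\zeta=\cos\theta$ and $|\nabla t|=\sin\theta$. Where $\theta>0$, put $e=\nabla t/|\nabla t|$. Then $\nabla\theta=Ae$. Let $L=T\cdot\nabla^2$. Where the graph is smooth, $R=0$ and the Codazzi equation give $Lt=0$ and $L\zeta=-\zeta\,T\cdot A^2$. Hence
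\[
 \sin\theta\,L\theta=\cos\theta\,\big(T\cdot A^2-T(Ae,Ae)\big)\ge0 .
\]

Let $a=\osc f$, $b=\sup f+a$ and $\chi=1-|x-y|^2/\rho^2$. We may assume that $\theta(y)>0$. Consider a maximum point of $F=\chi\theta(b-t)^{-1/4}$. Since $a\le b-t\le2a$, it suffices to show that $\chi\sin\theta\le Ca/\rho$ at this point. There we have
\[
 \frac{Ae}{\theta}=-\frac{\nabla\chi}{\chi}-\frac{\nabla t}{4(b-t)} .
\]
If $\chi\sin\theta>16a/\rho$, this gives $A(e,e)<0$. Then $A$ has rank at least two, so the graph is smooth nearby, and $T(e,e)>H>0$. Using the last two displays and (C2), we obtain
\[
 0\ge L\log F\ge\frac{T(\nabla t,\nabla t)}{8(b-t)^2}-\frac{3\,T(\nabla\chi,\nabla\chi)}{\chi^2}+\frac{L\chi}{\chi}\ge H\Big(\frac{\sin^2\theta}{32a^2}-\frac{C}{\rho^2\chi^2}\Big). \qedhere
\]
\end{proof}

Through Proposition~\ref{pr:expansion}, $f$ denotes a \emph{non-constant, asymptotically flat $C^2$ function on $\{r\ge r_0\}$ with an admissible graph}. Put
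\[
 \mu_+(r)=\max_{S_r}f,\qquad\mu_-(r)=\min_{S_r}f,\qquad s_\pm=\frac{\mu_\pm'}{\sqrt{1+(\mu'_\pm)^2}} .
\]
Let $\Phi(x)=\int_1^{|x|}s^{1-n/2}\,ds$. Its Hessian lies in $\p\C$ and has rank $n$.

\begin{lemma}\label{le:radial}
We have $s_+\ge0$. The function $r^{n-2}s_+^2$ is non-decreasing and not identically zero, and $r^{n-2}\max(s_-,0)^2$ is non-increasing.
\end{lemma}
\begin{proof}
The graph of a radial function $\mu$, with $s=\mu'/\sqrt{1+\mu'^2}$, has principal curvatures $s'$ and $s/r$, the latter with multiplicity $n-1$. Its scalar curvature is $(n-1)r^{1-n}(r^{n-2}s^2)'$.

The function $\mu_+$ is locally semiconvex, hence twice differentiable almost everywhere. At such a radius, the graph of $\mu_+(|x|)$ touches that of $f$ from above, so its shape operator lies in $\overline\C$. By (C2) we get $s_+\ge0$, and also $(r^{n-2}s_+^2)'\ge0$. The singular part of this derivative is non-negative by semiconvexity. If $s_+\equiv0$, then $f$ has an interior maximum. Since $H\ge0$, the strong maximum principle would make $f$ constant.

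Similarly, $\mu_-$ is locally semiconcave and touches $f$ from below, so its shape operator is not in $\C$. Thus $(r^{n-2}s_-^2)'\le0$ almost everywhere on $\{s_->0\}$, and the last assertion follows.
\end{proof}

\begin{prop}\label{pr:decay}
We have $|Df|=O(r^{1-n/2})$.
\end{prop}
\begin{proof}
Suppose not. Fix $\delta'>0$ smaller than both $\delta$ and $\frac n2-1$. For each integer $j\ge1$, let $y_j$ maximize
\[
 |Df|\big/\big(r^{1-n/2}+j^{-1}r^{-\delta'}\big).
\]
Put $r_j=|y_j|$ and $\kappa_j=|Df(y_j)|$. The maxima tend to infinity, so $r_j\to\infty$, $\kappa_j\to0$ and $\kappa_jr_j^{n/2-1}\to\infty$. The functions
\[
 u_j(x)=\frac{f(r_jx)-\mu_+(r_j)}{\kappa_jr_j}
\]
satisfy $|Du_j|\le\max(r^{1-n/2},r^{-\delta'})$. A subsequence converges locally uniformly on $\R^n\setminus\{0\}$ to a function $u$ with the same Lipschitz bound. By Lemma~\ref{le:gradient} applied at $y_j$, the limit $u$ is not constant. It has the following properties.
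\begin{enumerate}[\upshape (a)]
\item \emph{The mollifications of $u$ have Hessian in $\overline\C$.} Indeed, admissibility gives $|D^2u_j|\le(1+o(1))\Delta u_j$ locally uniformly, and this inequality survives mollification.
\item \emph{No $C^2$ function with Hessian in $\C$ touches $u$ from below.} Otherwise a small perturbation of it would touch $u_j$ from below for large $j$. As $G(\kappa_jDu_j)\to I$, the graph of $f$ would have $R>0$ at that point.
\item \emph{$\max_{S_r}u$ is non-decreasing and $\min_{S_r}u$ is non-increasing in $r$.} This follows from Lemma~\ref{le:radial}, because $\mu_-'\le Cr^{1-n/2}$ for large $r$ and $\kappa_jr_j^{n/2-1}\to\infty$.
\end{enumerate}

Fix $a\in\R^n\setminus\{0\}$, $\rho>|a|$ and $\eps>0$. On $\overline B_\rho\setminus\{0,-a\}$ consider
\[
 \Psi(x)=u(x+a)-u(x)+\eps\big(\Phi(x+a)+\Phi(x)+|x|^2\big).
\]
If $n\ge4$, then $u$ is bounded near $0$ by (c), so $\Psi\to-\infty$ at $0$ and at $-a$. If $n=3$, then $u$ extends continuously to $0$, and (c) gives $\min_{S_s}u\le u(0)\le\max_{S_s}u$. In this case $\Phi=2\sqrt r-2$. So each sphere of small radius $s$ about $0$ or $-a$ contains a point where $\Psi$ exceeds its value at the center by at least $2\eps\sqrt s-Cs>0$. In either case $\Psi$ attains its supremum at a point $z\ne0,-a$.

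Suppose that $z\in B_\rho$. Subtract $\frac\eps2|x-z|^2$ from $\Psi$, and replace $u(x+a)$ by a close mollification. The resulting function still has a local maximum near $z$. By (a) and (C1), this contradicts (b). Hence $z\in S_\rho$. Letting $\eps\to0$ and then $\rho\to\infty$, and using $|Du|\le r^{-\delta'}$ for $r\ge1$, we obtain $u(x+a)\le u(x)$. Since $a$ is arbitrary, $u$ is constant, a contradiction.
\end{proof}

\begin{prop}\label{pr:blowdown}
The mass $m$ of $f$ is positive and finite. The function $f$ is smooth near infinity, and $D^k(f-h_m)=o(r^{2-n/2-k})$ for all $k\ge1$.
\end{prop}
\begin{proof}
By Lemma~\ref{le:radial} and Proposition~\ref{pr:decay}, $r^{n-2}s_+^2$ has a positive finite limit, which we call $2m$. The functions
\[
 u_\rho(x)=\rho^{n/2-2}\big(f(\rho x)-\mu_+(\rho)\big)
\]
are locally uniformly Lipschitz on $\R^n\setminus\{0\}$. Let $u$ be a subsequential limit as $\rho\to\infty$. Then $u\le\sqrt{2m}\,\Phi$, with equality somewhere on each $S_r$, and $u$ has property (a) above. The matrix $T(D^2\Phi)$ is smooth, positive definite and divergence free. By (C2), $u$ is a weak subsolution of $\dv(T(D^2\Phi)Du)=0$, while $\Phi$ is a solution. The strong maximum principle \cite[Theorem 8.19]{GT} gives $u=\sqrt{2m}\,\Phi$. So $u_\rho\to\sqrt{2m}\,\Phi$ locally uniformly.

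We now use Savin's small perturbation theorem \cite{Savin}. It applies to an equation $F(D^2v,Dv,x)=0$ in which $F$ is non-decreasing in its first argument, is $C^2$ and uniformly elliptic near $(0,0,x)$, and vanishes there. It gives an interior $C^{2,\alpha}$ bound for every solution of sufficiently small sup norm, with constants depending only on these data.

The function $F_0(S)=\tr S-\sqrt{\frac n{n-1}}\,|S-\frac{\tr S}nI|$ is concave and homogeneous, and it is non-negative exactly on $\overline\C$. Hence it is non-decreasing. Its zero set is $\p\C$. Near a non-zero $S\in\p\C$ it is smooth, and its derivative at $S$ is a positive multiple of $T(S)$. Both $u_\rho$ and the corresponding rescaling of $h_m$ solve
\[
 F_0\big(G(\rho^{1-n/2}Du)\,D^2u\,G(\rho^{1-n/2}Du)\big)=0,
\]
and the rescaling of $h_m$ tends smoothly to $\sqrt{2m}\,\Phi$. So Savin's theorem applies to their difference, uniformly for large $\rho$. By compactness and Schauder estimates, the difference tends to zero smoothly on compact sets. Finally, \eqref{eq:mass} shows that $m$ is the mass of $f$.
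\end{proof}

\begin{prop}\label{pr:expansion}
The expansion \eqref{eq:expansion} holds with the plus sign, and it may be differentiated.
\end{prop}
\begin{proof}
Up to a positive factor, the operator $T(D^2\Phi)\cdot D^2$ is
\[
 L_0=\p_r^2+\frac{n-2}{2r}\,\p_r+\frac{n-2}{2(n-1)r^2}\,\Delta_{S^{n-1}} .
\]
If $Y$ is a spherical harmonic of degree $l$, then $L_0(r^\alpha Y)=0$ exactly when
\[
 \alpha^2+\frac{n-4}2\,\alpha=\frac{(n-2)\,l\,(l+n-2)}{2(n-1)} .
\]
For $l=1$ the roots are $1$ and $1-\frac n2$. For larger $l$ they lie outside $[1-\frac n2,1]$, and for $l=2$ the negative root is $-\beta$. Fix $\eps\in(0,\frac14)$ with $\frac n2-2\eps>\beta$, and put $\gamma=1-\frac n2+\eps$.

\emph{Step 1: the angular part.} The function $\psi=x_if_j-x_jf_i$ solves the linearization of $R=0$ at $f$. It has zero mean on spheres, and $\psi=O(r^{2-n/2})$. By Proposition~\ref{pr:blowdown}, the rescalings of the linearized equation converge smoothly to $L_0\psi=0$. We claim that $\psi=O(r^\gamma)$. If not, rescale and normalize $\psi$ at maximum points of $|\psi|/(r^\gamma+k^{-1}r^{3/4})$, and let $k\to\infty$, as in Proposition~\ref{pr:decay}. The limit is a non-zero solution of $L_0\hat\psi=0$ on $\R^n\setminus\{0\}$, with zero spherical means and $|\hat\psi|\le\max(r^\gamma,r^{3/4})$. This is impossible, since no root with $l\ge1$ lies in $[\gamma,\frac34]$.

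Let $\bar f(r)$ be the spherical mean of $f$. By the claim and Schauder estimates, $D^k(f-\bar f)=O(r^{\gamma-k})$ for all $k\ge0$.

\emph{Step 2: the radial part.} Since $R=0$, the integral in \eqref{eq:mass} equals $2(n-1)\omega m$ for every $r$. Expand it about $\bar f$. The linear term is a rotation invariant functional of $f-\bar f$, so it vanishes. The remainder is $O(r^{n-4+2\gamma})$. Therefore
\[
 \frac{r^{n-2}\bar f'^2}{1+\bar f'^2}=2m+O(r^{-2+2\eps}).
\]
Since $\bar f'>0$ for large $r$, integration gives $\bar f=h_m+c+O(r^{-n/2+2\eps})$ for some constant $c$.

\emph{Step 3: the center.} The function $w=f-h_m-c$ is $O(r^\gamma)$. It solves a linear equation with scale invariant Schauder estimates, so $D^kw=O(r^{\gamma-k})$. Expanding $R=0$ about $h_m$ then gives
\[
 L_0w=O(r^{-2-n/2+2\eps}).
\]
The mean of $w$ is $O(r^{-n/2+2\eps})$ by Step 2. Its component of degree one satisfies an ordinary differential equation, and so equals $r^{-n/2}\,b\cdot x+O(r^{-n/2+2\eps})$ for some $b\in\R^n$. Let $N(r)$ be the $L^2(S^{n-1})$ norm of the remaining components. Then $N\to0$, and in the weak sense
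\[
 N''+\frac{n-2}{2r}\,N'-\frac{n(n-2)}{(n-1)r^2}\,N\ge-Cr^{-2-n/2+2\eps}.
\]
Comparison with $C_1r^{-\beta}-C_2r^{-n/2+2\eps}$ gives $N=O(r^{-\beta})$.

Put $x_0=-b/\sqrt{2m}$. Then
\[
 h_m(|x-x_0|)=h_m(r)+r^{-n/2}\,b\cdot x+O(r^{-n/2}).
\]
So $f-c-h_m(|x-x_0|)$ is $O(r^{-\beta})$ in the $L^2$ mean on spheres. This function also solves a linear elliptic equation, and interior estimates give the pointwise bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ends}]
If $H\equiv0$, then $A\equiv0$ and $f$ is constant. Otherwise let $U$ be a component of $\{H\ne0\}$, viewed as a subset of $\{r\ge r_0\}$. It is unbounded by Lemma~\ref{le:cutoff}, and we may assume that $H>0$ on $U$.

As in that lemma, the forms $\one_U\,df_i$ are closed. The domain is simply connected and $D^2f$ is symmetric. So there is a $C^2$ function $f_U$ with $D^2f_U=\one_UD^2f$ and $f_U=f$ on $U$. Its graph is admissible. Every large sphere $S_r$ meets $U$, and $Df_U$ is locally constant off $\overline U$. Hence every value of $Df_U$ on $S_r$ is a value of $Df$ on $S_r\cap\overline U$, and $f_U$ is asymptotically flat.

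Proposition~\ref{pr:expansion} applies to $f_U$. In particular $D^2f_U\ne0$ near infinity. Thus $U$ contains a neighborhood of infinity, on which $f=f_U$. The formulas for $n=3,4$ follow by integrating \eqref{eq:hm}.
\end{proof}

\section{Degenerate ellipticity and maximum principles}\label{se:reflection}

In this section the normal $\nu$ of the boundary of a region points into the region. The first lemma replaces the interior strong maximum principle.

\begin{lemma}\label{le:contact}
Let $K\subset K'$ be closed regions whose boundaries are admissible near a common boundary point $p$. Let $\psi$ be a $C^2$ function with $D^2\psi|_{T_p\p K}\in\C$. Then the restriction of $\psi$ to $\p K\cap\p K'$ does not have a local maximum at $p$.
\end{lemma}
\begin{proof}
Suppose that it does, with $\psi(p)=0$. Over the common tangent plane, write $K=\{z\ge u(y)\}$ and $K'=\{z\ge v(y)\}$, with $p$ at the origin. Then $u\ge v$ and $Dv(0)=0$. Choose $\sigma>0$ with $B=D^2\psi|_{T_p\p K}-2\sigma I\in\C$, and put
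\[
 v_\eps(y)=v(y)+\eps\big(\psi(y,v(y))-\sigma|y|^2\big).
\]
Let $y_\eps$ minimize $u-v_\eps$ on a small fixed closed ball. The minimum is non-positive, and the bracket is negative on $\{u=v\}\setminus\{0\}$. So $y_\eps\to0$ as $\eps\downarrow0$. At $y_\eps$ we have $Du=Dv_\eps$ and $D^2u\ge D^2v_\eps$. Since $DG(0)=0$, we also have $G(Dv_\eps)-G(Dv)=o(\eps)$ there. Hence
\[
 G(Du)\,D^2u\,G(Du)\ \ge\ \big(1+\eps\,\p_z\psi(p)\big)\,G(Dv)\,D^2v\,G(Dv)+\eps\big(B+o(1)\big).
\]
By (C1), the left side lies in $\C$ for small $\eps$. This contradicts $R=0$ on $\p K$.
\end{proof}

The next lemma bounds the zeroth order term of the Jacobi operator by the smallest coefficient of its second order part.

\begin{lemma}\label{le:Q}
If $A\in\p\C$ and $e$ is a unit vector, then $T\cdot A^2\le5H^2\,T(e,e)$.
\end{lemma}
\begin{proof}
Let $\lambda_1$ be the largest eigenvalue of $A$. Then $\tau=H-\lambda_1$ is the smallest eigenvalue of $T$, and $\sum_{i\ge2}\lambda_i^2=H^2-\lambda_1^2\le2H\tau$. So $T\cdot A^2\le\tau H^2+2H\cdot2H\tau$.
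\end{proof}

We consider closed regions $K$ of two types.
\begin{enumerate}[\upshape (I)]
\item $K$ is bounded by a properly embedded admissible hypersurface $M$ without boundary.
\item $K=\{t\ge f(x)\}$, where $f$ has a minimal boundary and an admissible graph $M$, and $f$ is extended by $c_k$ on $\Omega_k$.
\end{enumerate}
Fix a unit vector $e$, which is required to be horizontal in case (II). Put
\[
 p^\lambda=p-2(p\cdot e-\lambda)e,\qquad K_\lambda=\{p\in K:p\cdot e>\lambda\}.
\]
Let $P(\lambda)$ be the statement that $p^\lambda\in K$ for all $p\in K_\lambda$.

\begin{thm}[Reflection principle]\label{th:reflection}
Let $J$ be an open interval. Suppose that for each compact $J'\subset J$ there is a compact set $E$ such that
\begin{equation}\label{eq:far}
 p^\lambda\in\inter K\qquad\text{for all }\lambda\in J'\text{ and }p\in K_\lambda\setminus E .
\end{equation}
In case \textup{(I)}, suppose that $P(\lambda)$ holds for some $\lambda\in J$. In case \textup{(II)}, suppose that $J=(0,\infty)$ and that $P(\lambda)$ holds for all large $\lambda$. Then $P(\lambda)$ holds for every $\lambda$ in $\overline J$.
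\end{thm}
\begin{proof}
The set of $\lambda$ satisfying $P(\lambda)$ is closed. Let $\lambda_0\in J$, and assume $P(\lambda_0)$. In case (II), assume $P(\lambda)$ for all $\lambda\ge\lambda_0$. It suffices to prove $P(\lambda)$ for all $\lambda$ near $\lambda_0$. Let $E$ be given by \eqref{eq:far} for a compact neighborhood of $\lambda_0$.

\emph{Step 1: the boundary in case \textup{(II)}.} Put $D_k=\overline\Omega_k\times\{c_k\}$. By \eqref{eq:sign}, $f>c_k$ just outside $\overline\Omega_k$. So $D_k$ is a connected component of $K\cap\{t=c_k\}$. If $p\in K_{\lambda_0}$, the horizontal segment from $p$ to $p^{\lambda_0}$ lies in $K$, because $P(\lambda)$ holds for all $\lambda\ge\lambda_0$. Hence $p\in D_k$ if and only if $p^{\lambda_0}\in D_k$.

In the local arguments below we may therefore replace $K$, near $D_k$, by its union with its mirror image in $\{t=c_k\}$. This region is bounded by the double, which is admissible. The points of $\Omega_k\times\{c_k\}$ are interior to it. The mirror symmetry commutes with $p\mapsto p^\lambda$. The functions $\psi$ and $\varphi$ used below do not depend on $t$ in case (II), and the distance to $K$ is unchanged on $\{t\ge c_k\}$. With this convention, which does not affect $P(\lambda)$, the two cases are treated together.

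\emph{Step 2: there is no contact off the plane.} Let $Z=\{p\in K_{\lambda_0}:p^{\lambda_0}\in M\}$. It is bounded by \eqref{eq:far}, and it is relatively closed in $\{p\cdot e>\lambda_0\}$. By $P(\lambda_0)$, it is contained in $M$. Suppose that $Z\neq\emptyset$. For small $\sigma>0$, the function $\psi=p\cdot e+\sigma|x|^2$ attains its supremum over $Z$ at some $p\in Z$. Near $p$, the region $K$ is contained in its reflection, and the common boundary points belong to $Z$. This contradicts Lemma~\ref{le:contact}. So $Z=\emptyset$.

\emph{Step 3: localization.} Suppose that $\lambda_j\to\lambda_0$ and that $P(\lambda_j)$ fails. The sets $V_j=\{p^{\lambda_j}:p\in K_{\lambda_j}\}\setminus K$ are then non-empty, and uniformly bounded by \eqref{eq:far}. By $P(\lambda_0)$ and Steps 1 and 2, they can accumulate only on $M\cap\{p\cdot e=\lambda_0\}\cap E$. At a point of this set where $\nu\cdot e\ne0$, the statement $P(\lambda_0)$ forces $\nu\cdot e<0$. Then $K$ is locally a subgraph in the direction $e$, and the $V_j$ do not accumulate there. So they accumulate only on the compact set
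\[
 F=\{p\in M\cap E:\ p\cdot e=\lambda_0,\ \nu\cdot e=0\}.
\]

\emph{Step 4: a weighted distance.} Choose $\Lambda_0>1+\max_F|x|^2$, and then $\Lambda>0$ with $2\Lambda\ge5\Lambda_0\max_FH^2$. Put
\[
 \varphi(p)=\Lambda_0-|x|^2-\Lambda(p\cdot e-\lambda_0)^2,\qquad d=\operatorname{dist}(\cdot,K).
\]
For large $j$ we have $\varphi\ge1$ on $V_j$. Since $d$ vanishes on $K\cap\{p\cdot e=\lambda_j\}$, the quotient $d/\varphi$ attains a positive maximum $\eps_j$ over $V_j$, at a point $q_j$. We have $\eps_j\to0$, and we may assume that $q_j\to q\in F$.

Near $q_j$, the function $\Psi_j=d-\eps_j\varphi$ is $C^2$ with non-zero gradient. On the reflection $K^j$ of $K$ in $\{p\cdot e=\lambda_j\}$, it has a local maximum at $q_j$. So $q_j\in\p K^j$, and by \eqref{eq:hess} the shape operator of $\p K^j$ at $q_j$ is at least $S_j/|D\Psi_j|$. Here $S_j$ is the restriction of $D^2\Psi_j$ to $(D\Psi_j)^\perp$.

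Let $A_j\in\p\C$ be the shape operator of $M$ at the point nearest to $q_j$. Then $D^2d$ annihilates $Dd$, and equals $A_j(I+dA_j)^{-1}$ on $(Dd)^\perp$. The angle between $Dd$ and $D\Psi_j$ is $O(\eps_j)$, so passing from $(Dd)^\perp$ to $(D\Psi_j)^\perp$ changes the restriction of $D^2d$ by only $O(\eps_j^2)$. Since $d(q_j)=\eps_j\varphi(q_j)$, we have in suitable orthonormal frames
\[
 S_j=A_j+\eps_j\big(B+o(1)\big),\qquad B=-\varphi(q)A^2+2\Pi|_{T_qM}+2\Lambda\,e\otimes e ,
\]
where $A=\lim A_j$ is the shape operator at $q$. Note that $e\in T_qM$.

If $A=0$, then $B\in\C$, and $S_j\in\C$ for large $j$ by (C1). If $A\ne0$, then Lemma~\ref{le:Q} and (C2) give
\[
 T\cdot B\ge2\,T\cdot\Pi|_{T_qM}+(2\Lambda-5\Lambda_0H^2)\,T(e,e)>0 .
\]
In this case $(\tr S_j)^2-|S_j|^2=2\eps_j(T\cdot B+o(1))>0$ and $\tr S_j>0$ for large $j$, so again $S_j\in\C$. Thus $\p K^j$ has positive scalar curvature at $q_j$, a contradiction.
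\end{proof}

\begin{lemma}\label{le:disc}
Let $K$ be of type \textup{(I)}. If $S_\rho\times\{c\}\subset\inter K$, then $B_\rho\times\{c\}\subset K$.
\end{lemma}
\begin{proof}
Choose $\sigma>0$ with $S_\rho\times[c-\sigma,c+\sigma]\subset\inter K$, and let $\psi=|x|^2-\rho^2\sigma^{-2}(t-c)^2$. If the conclusion fails, $\psi$ has a positive maximum on the closure of $(\overline B_\rho\times[c-\sigma,c+\sigma])\setminus K$. The maximum is attained in the open cylinder, at a point where $D\psi\ne0$. This point lies on $M$, and $D\psi=|D\psi|\nu$ there. By \eqref{eq:hess}, $|D\psi|A\le-D^2\psi|_{TM}$. So $A$ is negative definite on a horizontal subspace of dimension $n-1$. This contradicts $T\ge0$.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:complete}}

We first verify \eqref{eq:far} for vertical planes.

\begin{prop}\label{pr:symmetry}
Let $K$ be of type \textup{(II)}, or of type \textup{(I)} and equal to $\{|t|\ge f(x)\}$ over the exterior of a ball. Suppose that $f$ satisfies \eqref{eq:expansion} with the plus sign. Then $f$ coincides with $c+h_m(|x-x_0|)$ near infinity.
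\end{prop}
\begin{proof}
We may assume that $x_0=0$. For large $\rho$,
\begin{equation}\label{eq:cylinder}
 \{|x|\le\rho,\ t>\mu_+(\rho)\}\subset\inter K .
\end{equation}
In case (I) this follows from Lemma~\ref{le:disc}, and the same holds with $-t$ in place of $t$. In case (II) it follows from the maximum principle for $H\ge0$, since $f$ increases away from $\p\Omega$.

Fix a horizontal unit vector $e$ and a number $\lambda_1>0$. We claim that there is $\rho_1$ such that $p^\lambda\in\inter K$ whenever $\lambda\ge\lambda_1$, $p=(x,t)\in K_\lambda$ and $r=|x|\ge\rho_1$. We may assume that $t\ge f(x)$. Put $s=x\cdot e-\lambda>0$ and $r'=|x^\lambda|$, so that $r^2-r'^2=4\lambda s$.

If $r'\le r/2$, then for large $r$
\[
 f(x)-\mu_+(r/2)\ge h_m(r)-h_m(r/2)-Cr^{-\beta}>0 ,
\]
and \eqref{eq:cylinder} applies. If $r'\ge r/2$, join $x$ to $x^\lambda$ by a path of length at most $Cs$ in $\overline B_r\setminus B_{r/2}$. The differentiated expansion gives, for some $c_1>0$,
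\[
 f(x)-f(x^\lambda)\ge c_1\lambda s\,r^{-n/2}-Cs\,r^{-\beta-1}.
\]
This is positive for large $r$, because $\beta+1>\frac n2$. The claim follows.

The claim and \eqref{eq:cylinder} give \eqref{eq:far} on $J=(0,\infty)$. The claim also gives $P(\lambda)$ for $\lambda\ge\max(\lambda_1,\rho_1)$. By Theorem~\ref{th:reflection}, $P(0)$ holds for every horizontal $e$. So $K$ is rotationally symmetric. For a radial function, the equation $R=0$ says that $r^{n-2}f'^2/(1+f'^2)$ is constant. Hence $f=c+h_m$ near infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set $\{H\ne0\}$ is non-empty, since it contains the points of strict convexity of $\p\Omega$. By Lemma~\ref{le:cutoff}, all of its components are unbounded. So $f$ is not constant near infinity, and Theorem~\ref{th:ends} shows that $H\ne0$ outside a compact set. Thus $\{H\neq0\}$ is connected. After replacing $f$ by $-f$ if necessary, the graph is admissible and \eqref{eq:expansion} holds with the plus sign. The theorem now follows from Proposition~\ref{pr:symmetry} and Lemma~\ref{le:continuation}.
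\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Graphs of sublinear growth over exterior regions of non-parallel hyperplanes must intersect. So we may assume that the ends are the graphs of $f_1>\dots>f_N$ over $\{r\ge r_0\}$. By Theorem~\ref{th:ends}, each $f_i$ is constant or satisfies \eqref{eq:expansion}. Let $m_i\ge0$ be its mass. If all the ends are constant, then Lemma~\ref{le:cutoff} gives $H\equiv0$, and $M$ is a hyperplane. We assume from now on that some $m_i$ is positive.

\emph{Step 1: $H$ does not change sign.} If $M$ is $C^{n+1}$, this is \cite[Theorem 4]{HW1}. For $C^{2,1}$ hypersurfaces we use results of Ghomi \cite[Lemmas 2.1--2.3 and Section 3]{Ghomi}. A closed set $Z\subset M$ is called a $(1,0)$-set if no $C^2$ function has positive definite Hessian at a point where its restriction to $Z$ has a local maximum. Ghomi shows the following:
\begin{itemize}
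\item if $R\ge0$, the closures of $\{H>0\}$ and $\{H<0\}$ are $(1,0)$-sets;
\item a finite union of $(1,0)$-sets is a $(1,0)$-set;
\item if two disjoint non-empty open sets have closures that are $(1,0)$-sets, then the complement of their union contains a non-empty $(1,0)$-set.
\end{itemize}
The closed exterior of a ball in a constant end is a union of lines, hence a $(1,0)$-set. Suppose that $H$ changes sign. Apply the third statement to $\{H<0\}$, and to the union of $\{H>0\}$ with the open exteriors of large balls in the constant ends. We obtain a non-empty compact $(1,0)$-set on which $A=0$. At a maximum point of $|p|^2$ on this set, \eqref{eq:hess} gives a contradiction.

Thus $M$ bounds a region $K$ of type (I). Since $M$ is connected, so is $\R^{n+1}\setminus K$.

\emph{Step 2: there are two ends.} Suppose that $K$ contains the region between $f_{i+1}$ and $f_i$. Since $H\ge0$, the function $f_i$ is constant or has the minus sign in \eqref{eq:expansion}, and $f_{i+1}$ is constant or has the plus sign. As $f_i>f_{i+1}$, both have finite limits, and for large $r$
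\[
 f_i\ge\lim_{r\to\infty}f_i\ge\lim_{r\to\infty}f_{i+1}\ge f_{i+1}.
\]
At least one of these inequalities is strict everywhere. So for large $\rho$ some sphere $S_\rho\times\{c\}$ lies strictly between the two ends. By Lemma~\ref{le:disc}, it spans a disc in $K$. This disc extends to an entire continuous graph that runs between the two ends. The graph lies in $K$ and separates $\R^{n+1}\setminus K$, a contradiction.

The regions cut out by the ends belong alternately to $K$ and to its complement. Hence $N\le2$, and if $N=2$, then $K$ lies above $f_1$ and below $f_2$. The total flux of the divergence free field $T\nabla t$ vanishes. For $N=1$ this would give $m_1=0$, which we have excluded. So $N=2$, and the flux gives $m_1=m_2=m>0$. Therefore
\[
 f_1=c_1+h_m(|x-x_1|)+o(1),\qquad f_2=c_2-h_m(|x-x_2|)+o(1).
\]
After a vertical translation, $f_1+f_2\to0$ at infinity.

\emph{Step 3: symmetry.} We apply Theorem~\ref{th:reflection} with $e=-\p_t$ and $J=(-\infty,0)$. The reflecting planes are $\{t=c\}$ with $c=-\lambda>0$. Fix $c_0>0$, and choose $\rho$ so that $f_1+f_2<2c_0$ for $r\ge\rho$. Let $c\ge c_0$, and let $(x,t)\in K$ with $t<c$ and $|x|\ge\rho$. Then $t\le f_2(x)$ or $t\ge f_1(x)$, and in both cases $2c-t>f_1(x)$. So the reflected point lies in $\inter K$. Over $\overline B_\rho$, all sufficiently high points lie in $\inter K$. These two facts give \eqref{eq:far}, and they give $P(-c)$ for large $c$. Hence $P(0)$ holds.

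The same argument applies with $e=\p_t$, so $K$ is symmetric in $\{t=0\}$. By Proposition~\ref{pr:symmetry} and Lemma~\ref{le:continuation}, $M$ is a Schwarzschild hypersurface.
\end{proof}

\end{document}
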